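\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\by}[1]{\overset{\mathrm{#1}}{=}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title{Cylindric partitions and a short proof of the $A_2$ Rogers--Ramanujan identities modulo $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Dousse and Uncu used computer algebra to express the generating functions for cylindric partitions with three rows and level $5$ as quadruple sums, and deduced seven $A_2$ Rogers--Ramanujan identities modulo $8$. We give a short proof by hand of all seven, including their two-variable forms. The sums are handled with the $q$-Vandermonde identity and four three-term relations.
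\end{abstract}

\maketitle

\section{Introduction and statement of results}

A partition is a weakly decreasing sequence of non-negative integers with finite sum, and its non-zero terms are called parts. The Rogers--Ramanujan identities \cite{RR},
\begin{equation}\label{eq:RR}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty},
\end{equation}
relate partitions with difference conditions to partitions with congruence conditions. As usual, $(x;q)_n:=\prod_{0\le i<n}(1-xq^i)$ and $(x_1,\dots,x_j;q)_n:=(x_1;q)_n\cdots(x_j;q)_n$. For \emph{all} integers $N$ and $t$, we put
\[
\qbin Nt:=\frac{(q^{N-t+1};q)_t}{(q;q)_t}\quad\text{if }t\ge0,\qquad \qbin Nt:=0\quad\text{if }t<0.
\]
When $N\geq 0$, this is the ordinary $q$-binomial coefficient.

The identities \eqref{eq:RR} are attached to the Lie algebra $A_1$. Analogues for $A_2$ were found in 1999 by Andrews, Schilling and Warnaar \cite{ASW}. Foda and Welsh \cite{FW} later brought cylindric partitions into the subject, and Corteel and Welsh \cite{CW} used these objects to prove the $A_2$ identities modulo $7$. In 2020, Corteel, Dousse and Uncu \cite{CDU} obtained seven identities modulo $8$. For $\bn=(n_1,n_2,n_3,n_4)\in\Z_{\ge0}^4$, write
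\[
T(\bn):=\frac{q^{n_1^2+n_2^2+n_3^2+n_4^2-n_1n_2+n_2n_4}}{(q;q)_{n_1}}\qbin{n_1}{n_2}\qbin{n_1}{n_4}\qbin{n_2}{n_3}.
\]
Four of their identities read as follows, and the complete result is Theorem \ref{th:main}.

\begin{theorem}[Corteel--Dousse--Uncu]\label{th:intro}
With sums over $\bn\in\Z_{\ge0}^4$,
\begin{align*}
\sum_{\bn}q^{n_1+n_2+n_3+n_4}\,T(\bn)&=\frac1{(q^2,q^3,q^3,q^4,q^4,q^5,q^5,q^6;q^8)_\infty},\\
\sum_{\bn}q^{n_2+n_3+n_4}\,T(\bn)&=\frac1{(q,q^2,q^3,q^4,q^4,q^5,q^6,q^7;q^8)_\infty},\\
\sum_{\bn}q^{n_3}\,T(\bn)&=\frac1{(q,q,q^3,q^3,q^5,q^5,q^7,q^7;q^8)_\infty},\\
\sum_{\bn}T(\bn)&=\frac1{(q,q,q^2,q^4,q^4,q^6,q^7,q^7;q^8)_\infty}.
\end{align*}
\end{theorem}

The difficulty is to show that the sums solve a system of $q$-difference equations due to Corteel and Welsh. In \cite{CDU}, the system is uncoupled with Gr\"obner bases, and the resulting recurrences are matched with those found by creative telescoping. One of these recurrences alone has well over a hundred terms.

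Other approaches have appeared since. Warnaar \cite{War23} found positive sums for all moduli not divisible by $3$. Modulo $8$ they are triple sums, and his comparison with the sums of \cite{CDU} uses new basic hypergeometric transformations. Kanade and Russell \cite{KR} solved the same system with sums of Andrews--Schilling--Warnaar type, by writing its equations as linear combinations of contiguous relations and checking these with a program. Chern, Nguyen, Tran and Wakhare \cite{CNTW} recently treated all levels, using a determinant of Gessel and Krattenthaler \cite{GK} and Warnaar's $A_2$ Bailey tree \cite{WarTree}. In both \cite{KR} and \cite{CNTW}, further transformations are needed to reach the sums above. Finally, Huang, Lau and Ono \cite{HLO} derived positive sums for balanced coprime profiles from the rational shuffle theorem. At level $5$ with three rows, this gives a different quadruple sum for one of the seven series.

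The purpose of this note is to prove the full theorem of \cite{CDU} with no computer algebra and no Bailey machinery. The $q$-Vandermonde identity places all the sums in a single family of triple sums with four parameters. This family satisfies four three-term relations, and fifteen applications of them verify the system. Like \cite{CDU}, we take as known two general facts about cylindric partitions: Borodin's product formula and the Corteel--Welsh equations.

Several ideas come from earlier work. The overall plan, and the elimination of three of the unknowns in Lemma \ref{lem:system}, follow \cite{CW,CDU}. Checking the Corteel--Welsh equations by contiguous relations is the method of Kanade and Russell \cite{KR}; see also Chern \cite{Chern} for the same idea in the setting of linked partition ideals. Triple sums with our quadratic form occur in \cite[Section 6]{War23}, and we claim no novelty for passing from four summations to three. Our contribution is the choice of the family \eqref{eq:S}, in which the top entry of the $q$-binomial coefficient varies freely, and the short verification that this choice allows.

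Section \ref{sec:method} recalls cylindric partitions, illustrates the method on \eqref{eq:RR}, and states the full theorem. Section \ref{sec:proof} contains the proof.

\section{Cylindric partitions and methodology}\label{sec:method}

We only need the cylindric partitions of Gessel and Krattenthaler \cite{GK} in the case of three rows. Row indices are read modulo $3$.

\begin{definition}
Let $\bc=(c_1,c_2,c_3)\in\Z_{\ge0}^3$ have positive \emph{level} $c_1+c_2+c_3$. A \emph{cylindric partition with profile $\bc$} is a triple $\Lambda=(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)})$ of partitions such that $\lambda^{(i)}_j\ge\lambda^{(i+1)}_{j+c_{i+1}}$ for all $i$ and all $j\ge1$.
\end{definition}

Let $|\Lambda|$ be the sum of the entries of $\Lambda$ and $\max(\Lambda)$ its largest entry. Summing over all $\Lambda$ with profile $\bc$, set
\[
G_{\bc}(z,q):=(zq;q)_\infty\sum_{\Lambda}z^{\max(\Lambda)}q^{|\Lambda|}.
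\]
Clearly $G_\bc(0,q)=1$, and $G_\bc$ is invariant under cyclic shifts of $\bc$.

The first result we quote is the three-row case of \cite[Proposition 5.1]{Borodin}. For this way of writing the product, see \cite{FW} or \cite[Section 1]{War23}.

\begin{theorem}[Borodin]\label{th:Borodin}
With $t=c_1+c_2+c_3+3$,
\[
G_\bc(1,q)=\frac{(q^t;q^t)_\infty^2}{(q;q)_\infty^2}\prod_{i=1}^3(q^{c_i+1},q^{t-c_i-1};q^t)_\infty .
\]
\end{theorem}

The second comes from inclusion--exclusion on the rows that begin with the largest entry \cite[Section 3]{CW}. For $J\subseteq\{1,2,3\}$, let $\bc(J)$ be obtained from $\bc$ by moving one unit from $c_i$ to $c_{i+1}$ for each $i\in J$.

\begin{theorem}[Corteel--Welsh]\label{th:CW}
Summing over the non-empty subsets $J$ of $\{i:c_i>0\}$, we have
\[
G_\bc(z,q)=\sum_J(-1)^{|J|-1}(zq;q)_{|J|-1}\,G_{\bc(J)}(zq^{|J|},q).
\]
\end{theorem}

From now on, for a series $A=A(z)$, we write $A_j:=A(zq^j)$.

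Level $2$ shows the method in miniature. With $R=G_{(1,1,0)}$, Theorem \ref{th:CW} gives $G_{(2,0,0)}=R_1$, and then $R=R_1+zqR_2$. The series $\sum_n z^nq^{n^2}/(q;q)_n$ satisfies the same equation, as one sees by multiplying its summand by $1-q^n$ and shifting $n$. Hence it equals $R$, and Theorem \ref{th:Borodin} gives \eqref{eq:RR}.

At level $5$ there are seven profiles up to cyclic shift. The following statement combines Theorems 2.4 and 3.3 of \cite{CDU}, and contains Theorem \ref{th:intro}.

\begin{theorem}[Corteel--Dousse--Uncu]\label{th:main}
For each row of the table below,
\begin{equation}\label{eq:sumside}
G_\bc(z,q)=\sum_{\bn\in\Z_{\ge0}^4}z^{n_1}\,w_\bc\,T(\bn).
\end{equation}
At $z=1$, both sides equal $\prod_r 1/(q^r;q^8)_\infty$, where $r$ runs through the last column with multiplicity.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\bc&w_\bc&r\\ \hline
(5,0,0)&q^{n_1+n_2+n_3+n_4}&2,3,3,4,4,5,5,6\\
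(4,1,0)&q^{n_2+n_3+n_4}&1,2,3,4,4,5,6,7\\
(4,0,1)&q^{n_1+n_3}\,(1+zq^{n_1+n_2+n_4+1})&1,2,3,4,4,5,6,7\\
(3,0,2)&q^{n_1}(1+zq^{n_1+n_3+1}+zq^{2n_1+n_2+n_3+n_4+2})&1,2,2,3,5,6,6,7\\
(3,2,0)&q^{n_1}(q^{n_3}+zq^{n_1+1}+zq^{2n_1+n_3+2}+zq^{3n_1+n_2+n_3+n_4+3})&1,2,2,3,5,6,6,7\\
(3,1,1)&q^{n_3}&1,1,3,3,5,5,7,7\\
(2,2,1)&1&1,1,2,4,4,6,7,7
\end{array}
\]
\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The products are immediate from Theorem \ref{th:Borodin} with $t=8$. Take each of the residues $1,\dots,7$ twice, and delete $c_i+1$ and $7-c_i$ for $i=1,2,3$. What remains is the last column of the table.

We now prove \eqref{eq:sumside}, working in the ring $\Z((q))[[z]]$. Setting $z=1$ afterwards is allowed, because $T(\bn)$ is divisible by $q^{\lceil 3n_1^2/4\rceil}$. We begin by shortening the Corteel--Welsh system.

\begin{lemma}\label{lem:system}
With the abbreviation $X:=B+qA_1$, the system
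\begin{align}
Y&=B_1+zqC_2+zq^2X_3,\label{eq:Y}\\
A&=Y_1+zqX_2,\label{eq:A}\\
B&=C_1+zq(A_1+C_2+qX_3),\label{eq:B}\\
C&=C_1+B_1-C_2+zq(C_2+Y_1)\label{eq:C}
\end{align}
has exactly one solution with $A(0)=B(0)=C(0)=Y(0)=1$, namely
\[
(A,B,C,Y)=(G_{(4,1,0)},\,G_{(3,1,1)},\,G_{(2,2,1)},\,G_{(3,2,0)}).
\]
Moreover,
\begin{equation}\label{eq:others}
G_{(5,0,0)}=A_1,\qquad G_{(4,0,1)}=B_1+zqA_2,\qquad G_{(3,0,2)}=C_1+zqX_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B,C,Y$ be these four generating functions, and put $D=G_{(4,0,1)}$ and $E=G_{(3,0,2)}$. Theorem \ref{th:CW} gives $G_{(5,0,0)}=A_1$, and then the first equality in each line below. The second follows by substituting earlier lines.
\begin{alignat*}{2}
D&=A_2+B_1-(1-zq)A_2&&=B_1+zqA_2,\\
E&=D_1+C_1-(1-zq)B_2&&=C_1+zqX_2,\\
Y&=E_1+B_1-(1-zq)C_2&&=B_1+zqC_2+zq^2X_3,\\
A&=D_1+Y_1-(1-zq)B_2&&=Y_1+zqX_2.
\end{alignat*}
For the two remaining profiles, Theorem \ref{th:CW} reads
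\begin{align*}
B&=A_1+E_1+C_1-(1-zq)\Bigl(C_2+\bigl[D_2+Y_2-(1-zq^2)B_3\bigr]\Bigr),\\
C&=Y_1+B_1+C_1-(1-zq)\Bigl(C_2+\bigl[E_2+B_2-(1-zq^2)C_3\bigr]\Bigr).
\end{align*}
By the equations for $A$ and $Y$, the square brackets equal $A_1$ and $Y_1$ respectively. Since $E_1=C_2+zq^2X_3$, we obtain \eqref{eq:B} and \eqref{eq:C}.

For uniqueness, suppose that two solutions first differ at $z^n$, where $n\ge1$, and let $v$ be the difference of their coefficient vectors there. Every unknown on the right-hand sides has a subscript at least $1$. Hence $v=q^nMv$ for a matrix $M$ over $\Z[q]$, which forces $v=0$.
\end{proof}

We will build a solution from the following series. For $a,b,c,d\in\Z$, let
\begin{equation}\label{eq:S}
S(a,b,c,d):=\sum_{\substack{n\ge k\ge0\\ m\in\Z}}\frac{z^n\,q^{n^2-nm+m^2+k^2+an+bm+ck}}{(q;q)_k\,(q;q)_{n-k}}\qbin{2n-k+d}{m-k}.
\end{equation}
Only $m\geq k$ contributes. For fixed $n$, the order in $q$ of the summand is at least $m^2/2-O(m)$, even when $2n-k+d<0$, so the series is well defined. Replacing $z$ by $zq^j$ adds $j$ to $a$.

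\begin{lemma}\label{lem:vdm}
We have $S(a,b,c,0)=\sum_{\bn}z^{n_1}q^{an_1+b(n_2+n_4)+cn_3}\,T(\bn)$.
\end{lemma}

\begin{proof}
Put $n=n_1$, $m=n_2+n_4$ and $k=n_3$. Since $n_2^2+n_4^2-nn_2+n_2n_4=m^2-nm+n_4(n-n_2)$, the non-zero terms are
\[
T(\bn)=\frac{q^{n^2-nm+m^2+k^2}}{(q;q)_k\,(q;q)_{n-k}}\cdot q^{n_4(n-n_2)}\qbin{n-k}{n_2-k}\qbin{n}{n_4}.
\]
Now sum over $n_2+n_4=m$ with the $q$-Vandermonde identity \cite[(3.3.10)]{Andrews},
\[
\sum_{i+j=t}q^{j(M-i)}\qbin Mi\qbin Nj=\qbin{M+N}t\qquad(M,N\ge0),
\]
taking $M=n-k$, $N=n$, $i=n_2-k$ and $j=n_4$.
\end{proof}

\begin{lemma}\label{lem:rel}
For all integers $a,b,c,d$,
\begin{align}
S(a,b,c,d)&=S(a,b,c,d-1)+q^{b+d}\,S(a+1,b+1,c,d-1),\tag{P}\\
S(a,b,c,d)&=S(a,b+1,c-1,d-1)+q^{b+1}\,S(a-1,b+2,c,d-1),\tag{Q}\\
S(a,b,c,d)&=S(a+1,b,c-1,d)+zq^{a+1}\,S(a+2,b-1,c,d+2),\tag{N}\\
S(a,b,c,d)&=S(a,b,c+1,d)+zq^{a+b+c+2}\,S(a+1,b+1,c+2,d+1).\tag{K}
\end{align}
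\end{lemma}

\begin{proof}
The two $q$-Pascal rules
\[
\qbin Nt=\qbin{N-1}t+q^{N-t}\qbin{N-1}{t-1}=q^t\qbin{N-1}t+\qbin{N-1}{t-1}
\]
hold for all integers $N$ and $t$. Insert each of them in \eqref{eq:S}, and replace $m$ by $m+1$ in the second term. This shift adds $2m+1-n+b$ to the exponent of $q$ displayed in \eqref{eq:S}, and turns $q^{N-t}$ into $q^{2n-m+d-1}$. We obtain (P) and (Q).

The difference $S(a,b,c,d)-S(a+1,b,c-1,d)$ is \eqref{eq:S} with an extra factor $1-q^{n-k}$. This factor removes the terms with $n=k$ and cancels against $(q;q)_{n-k}$. Replacing $n$ by $n+1$ adds $2n-m+a+1$ to the exponent and gives (N).

In the same way, $S(a,b,c,d)-S(a,b,c+1,d)$ carries the factor $1-q^k$. Replacing $(n,m,k)$ by $(n+1,m+1,k+1)$ adds $n+m+2k+a+b+c+2$ to the exponent and gives (K).
\end{proof}

\begin{lemma}\label{lem:solve}
The series
\[
A=S(0,1,1,0),\quad B=S(0,0,1,0),\quad C=S(0,0,0,0),\quad Y=S(0,1,0,-1)+qS(0,2,1,-1)
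\]
satisfy \eqref{eq:Y}--\eqref{eq:C}.
\end{lemma}

\begin{proof}
A letter above an equality sign indicates one use of that relation, in either direction. By (P), we have $X=B+qA_1=S(0,0,1,1)$.

Equation \eqref{eq:A} follows from
\begin{align*}
A&\by{P}S(0,1,1,-1)+qS(1,2,1,-1)\\
&\by{N}S(1,1,0,-1)+zqS(2,0,1,1)+qS(1,2,1,-1)=Y_1+zqX_2.
\end{align*}

Equation \eqref{eq:B} follows from
\begin{align}
B&\by{N}C_1+zqS(2,-1,1,2)\label{eq:BC}\\
&\by{P}C_1+zq\bigl(S(2,-1,1,1)+qX_3\bigr)\notag\\
&\by{Q}C_1+zq(C_2+A_1+qX_3).\notag
\end{align}

The other two equations share a computation. For any integer $b$, put $\Delta(b):=S(0,b,0,-b)-S(1,b,0,-b)$. Then
\begin{align}
\Delta(b)&\by{N}zqS(2,b-1,0,2-b)+S(1,b,-1,-b)-S(1,b,0,-b)\notag\\
&\by{K}zqS(2,b-1,0,2-b)+zq^{b+2}S(2,b+1,1,1-b)\notag\\
&\by{P}zqS(2,b-1,0,1-b)+zq^2\bigl(S(3,b,0,1-b)+q^bS(2,b+1,1,1-b)\bigr)\notag\\
&\by{Q}zqS(2,b-1,0,1-b)+zq^2S(3,b-1,1,2-b).\label{eq:Delta}
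\end{align}

Take $b=1$. By (Q), we have $B_1=S(1,1,0,-1)+qS(0,2,1,-1)$. Hence $Y-B_1=\Delta(1)=zqC_2+zq^2X_3$, which is \eqref{eq:Y}.

Take $b=0$. By \eqref{eq:BC}, the last term of \eqref{eq:Delta} is $B_1-C_2$, so that
\[
C-C_1=\Delta(0)=zqS(2,-1,0,1)+B_1-C_2.
\]
This is \eqref{eq:C}, because
\begin{align*}
S(2,-1,0,1)&\by{Q}S(2,0,-1,0)+S(1,1,0,0)\\
&\by{K}C_2+zq^3S(3,1,1,1)+S(1,1,0,0)\\
&\by{P}C_2+S(1,1,0,-1)+q\bigl(S(2,2,0,-1)+zq^2S(3,1,1,1)\bigr)\\
&\by{N}C_2+S(1,1,0,-1)+qS(1,2,1,-1)=C_2+Y_1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Let $A,B,C,Y$ be as in Lemma \ref{lem:solve}. By Lemma \ref{lem:vdm}, the series $A$, $B$ and $C$ are the right-hand sides of \eqref{eq:sumside} for $(4,1,0)$, $(3,1,1)$ and $(2,2,1)$. They equal $1$ at $z=0$, and by \eqref{eq:Y} so does $Y$. Lemma \ref{lem:system} therefore proves \eqref{eq:sumside} for these three profiles. For the other four, \eqref{eq:others} and \eqref{eq:Y} give
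\begin{align*}
G_{(5,0,0)}&=A_1,& G_{(3,0,2)}&=C_1+zqB_2+zq^2A_3,\\
G_{(4,0,1)}&=B_1+zqA_2,& G_{(3,2,0)}&=B_1+zqC_2+zq^2B_3+zq^3A_4.
\end{align*}
A subscript $j$ multiplies the summand by $q^{jn_1}$, so these are, term by term, the remaining entries $w_\bc$ of the table.
\end{proof}

\section{Conclusion}

The proof is short because it leaves the original family of sums. The identities involve only $d=0$ in \eqref{eq:S}, but the verification passes through $d=-1$, $1$ and $2$, and this lets every step be a three-term relation. It also gives the compact formula
\[
G_{(3,2,0)}(z,q)=S(0,1,0,-1)+qS(0,2,1,-1).
\]

Our argument is specific to level $5$, whereas the results of \cite{CNTW,HLO} cover infinitely many levels. It would be interesting to know whether the positive sums of \cite{War23} at higher levels admit an equally direct treatment, and whether the relations of Lemma \ref{lem:rel} can be seen on cylindric partitions themselves.

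\begin{thebibliography}{CNTW26}

\bibitem[And76]{Andrews}
G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[ASW99]{ASW}
G. E. Andrews, A. Schilling and S. O. Warnaar, An $A_2$ Bailey lemma and Rogers--Ramanujan-type identities, \emph{J. Amer. Math. Soc.} 12 (1999), 677--702.

\bibitem[Bor07]{Borodin}
A. Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math. J.} 140 (2007), 391--468.

\bibitem[Che20]{Chern}
S. Chern, Linked partition ideals, directed graphs and $q$-multi-summations, \emph{Electron. J. Combin.} 27 (2020), Paper 3.33.

\bibitem[CNTW26]{CNTW}
S. Chern, T. Nguyen, C. Tran and T. Wakhare, The bivariate generating function for cylindric partitions of rank three, arXiv:2610.40079.

\bibitem[CDU22]{CDU}
S. Corteel, J. Dousse and A. K. Uncu, Cylindric partitions and some new $A_2$ Rogers--Ramanujan identities, \emph{Proc. Amer. Math. Soc.} 150 (2022), 481--497; arXiv:2011.12828.

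\bibitem[CW19]{CW}
S. Corteel and T. Welsh, The $A_2$ Rogers--Ramanujan identities revisited, \emph{Ann. Comb.} 23 (2019), 683--694.

\bibitem[FW16]{FW}
O. Foda and T. A. Welsh, Cylindric partitions, $\mathcal W_r$ characters and the Andrews--Gordon--Bressoud identities, \emph{J. Phys. A} 49 (2016), 164004.

\bibitem[GK97]{GK}
I. M. Gessel and C. Krattenthaler, Cylindric partitions, \emph{Trans. Amer. Math. Soc.} 349 (1997), 429--479.

\bibitem[HLO26]{HLO}
Y. Huang, K. Lau and K. Ono, Rogers--Ramanujan identities from the geometry of $X^a=Y^b$, arXiv:2609.20567.

\bibitem[KR23]{KR}
S. Kanade and M. C. Russell, Completing the $A_2$ Andrews--Schilling--Warnaar identities, \emph{Int. Math. Res. Not.} (2023); arXiv:2203.05690.

\bibitem[RR19]{RR}
L. J. Rogers and S. Ramanujan, Proof of certain identities in combinatory analysis, \emph{Proc. Cambridge Philos. Soc.} 19 (1919), 211--216.

\bibitem[War23]{War23}
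S. O. Warnaar, The $A_2$ Andrews--Gordon identities and cylindric partitions, \emph{Trans. Amer. Math. Soc. Ser. B} 10 (2023), 715--765; arXiv:2111.07550.

\bibitem[War25]{WarTree}
S. O. Warnaar, An $A_2$ Bailey tree and $A_2^{(1)}$ Rogers--Ramanujan-type identities, \emph{J. Eur. Math. Soc.} (2025); arXiv:2303.09069.

\end{thebibliography}

\end{document}
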